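\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\def\la{\lambda}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sp{\mathbb S}
\def\P{\mathcal P}

\begin{document}
\title[Dynamical convexity and asymptotic cylinders]
{Dynamical convexity of Finsler spheres and asymptotic cylinders: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Harris and Paternain that a
Finsler two-sphere is dynamically convex when $K\geq 1$ and every geodesic loop
is longer than $\pi$. The topology of simple closed curves, on which the earlier
proofs rely, is replaced by the antisymmetry of a $2\times2$ determinant. We also
obtain their $J$-holomorphic cylinders from a single formula, with no gauge
correction and no irrationality assumption.
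\end{abstract}

\maketitle

\section{Introduction}

Dynamical convexity of a contact form on a three-manifold is the requirement that
no contractible periodic Reeb orbit have Conley-Zehnder index below three. Hofer,
Wysocki and Zehnder \cite{HWZ} showed that strictly convex hypersurfaces of $\R^4$
have this property, and that on $\Sp^3$ it forces the number of periodic orbits to
be two or infinite. Their tool was the theory of finite-energy $J$-holomorphic
curves, whose ends converge to periodic orbits. Harris and Paternain \cite{HP}
proved two theorems in this circle of ideas. The purpose of this note is to
simplify both proofs, and we keep their lettering.

The first theorem continues work of Harris and Wysocki \cite{HW}. It builds an
end of a $J$-holomorphic curve from holomorphic functions on the sectors
\[Q_k=\{z\in D:\ 2\pi k/n<\arg z<2\pi(k+1)/n\},\qquad k\in\Z/n\Z,\]
of a disc $D\subset\C$ centred at the origin. The remaining terminology is
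recalled in section two.

\medskip

\noindent{\bf Theorem A.} {\em Let $\P$ be a locally recurrent orbit near which
the Reeb flow preserves the complex structure on the contact planes, and let the
rotation $\alpha$ be its return map. Let $F_k$ be holomorphic on $Q_k$, continuous
up to the edges, and such that
\[F_k=\alpha F_{k+1}\ \text{ on the ray }\arg z=2\pi(k+1)/n,\qquad
\lim_{z\to0}F_k(z)=0.\]
Then, after shrinking $D$, these data determine a finite-energy $J$-holomorphic
map on $D\setminus\{0\}$, of charge $n$ and asymptotic to $\P$, whose transverse
component on $Q_k$ is $F_k$.}

\medskip

In \cite{HP} the rotation is irrational, the contact form is modified by an exact
term, and the proof draws on the analysis of an inhomogeneous Cauchy-Riemann
equation in \cite{HW}. We instead put holomorphic coordinates on the target and
write the curve down. Such coordinates are familiar in Sasakian geometry
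(cf. \cite{GKN} and \cite[Lemma 2.1]{HL}). All we need to add is that they can be
made compatible with the return map.

The main result of \cite{HP} concerns a Finsler metric on $\Sp^2$, not assumed
reversible, with flag curvature $K$. The metric is called dynamically convex if
the contact form generating its geodesic flow is. A {\em geodesic loop} is a
non-constant geodesic segment whose endpoints coincide, with no condition on the
velocities there, and $\ell$ denotes the least length of such a loop.

\medskip

\noindent{\bf Theorem B.} {\em A Finsler metric on $\Sp^2$ with $K\geq\delta>0$
and $\ell>\pi/\sqrt\delta$ is dynamically convex.}

\medskip

The closest earlier proofs are the original one \cite[Section 6]{HP} and the
version of Hryniewicz and Salom\~ao \cite[Section 2.4]{HS}. Each has a topological
half, showing that contractible orbits have period at least $2\ell$, and an
analytic half. The analytic half is a one-line Sturm comparison, and we retain it.
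The topological half treats simple and non-simple geodesics separately. It rests
on the fact, quoted without proof, that the velocity curve of a simple closed
curve is not contractible in the unit tangent bundle. The usual justification
combines Hopf's Umlaufsatz \cite{Ho}, or the Schoenflies theorem, with the
identification of the generator of $\pi_1(SO(3))$.

Our simplification is to dispense with all of this. A contractible orbit lifts to
a closed curve $q$ in $\C^2$, and the antisymmetry of $\det(q(t),q(t+h))$ produces
at once a geodesic loop of at most half the period. Simple closed curves never
appear, and the only topology used is that contractible loops lift to loops under
a covering and that winding numbers are homotopy invariant. The argument borrows
Hopf's idea of deforming tangents into secants, and the one-dimensional case of
Borsuk's observation \cite{Bo} that odd maps have odd degree. The complete proof of
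Theorem B is in sections three and four, which are independent of section two.

As in \cite{HP}, it follows that these metrics have two or infinitely many closed
geodesics (Corollary \ref{two}). We note that Cristofaro-Gardiner, Hryniewicz,
Hutchings and Liu \cite{CHHL} have since established this alternative for every
Finsler metric on $\Sp^2$. Their result is not used here.

\section{$J$-holomorphic cylinders near a Reeb orbit}

Let $\la$ be a contact form on a three-manifold $M$, with Reeb field $X$ and flow
$\phi_t$, and let $j$ be a compatible complex structure on $\ker\la$. Extend $j$
to $J$ on $\R\times M$ by $J\partial_a=X$, where $a$ is the coordinate on $\R$.
The {\em energy} of a $J$-holomorphic map $\Psi=(a,\psi)$ is the supremum of
$\int\Psi^*d(\chi(a)\la)$ over smooth non-decreasing $\chi:\R\to[0,1]$. The
integrand is non-negative. The {\em charge} at a puncture is the limit of
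$\int\psi^*\la$ over small circles around it, oriented in the direction of the
Reeb flow.

Let $\P$ be a periodic orbit near which ${\mathcal L}_Xj=0$, and scale $\la$ so
that its minimal period is $1$. Local recurrence of $\P$ provides a small
transversal disc $\Delta$ which the return map $\alpha$ carries onto itself.
Projection along $X$ transfers $j$ to $\Delta$, and $\alpha$ is then conformal. By
uniformisation and the Schwarz lemma, $\Delta$ is a round disc in a holomorphic
coordinate $w$, centred on $\P$, in which $\alpha$ is a rotation. This is the
coordinate in which the $F_k$ take their values. We write
$d^c\Phi=\Phi_x\,dy-\Phi_y\,dx$ for $w=x+iy$, so that
$d\Phi+i\,d^c\Phi=2\partial\Phi$.

\begin{lemma}\label{coord}
After shrinking $\Delta$, there are smooth real functions $\Phi$ and $g$ on it,
with $\Phi\circ\alpha=\Phi$ and $g(0)=0$, such that the local diffeomorphism
$H(w,t)=\phi_{t-g(w)}(w)$ from $\Delta\times\R$ to $M$ satisfies
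\[H^*\la=dt+d^c\Phi,\qquad H(w,t+1)=H(\alpha w,t).\]
Moreover $w$ and $u=a-\Phi(w)+it$ are holomorphic coordinates for the pull-back of
$J$ to $\R\times\Delta\times\R$.
\end{lemma}

\begin{proof}
Put $\beta=\la|_\Delta$. The form $d\beta$ is preserved by $\alpha$, hence by the
compact group of rotations which $\alpha$ generates topologically. Solve Poisson's
equation $dd^c\Phi=d\beta$ on a smaller concentric disc and average $\Phi$ over
this group. Then $\Phi\circ\alpha=\Phi$, and $\beta=d^c\Phi+dg$ for some $g$ with
$g(0)=0$. Thus $H^*\la=d(t-g)+\beta=dt+d^c\Phi$.

If $\tau$ is the return time and $\sigma=\tau+g-g\circ\alpha$, then
$H(w,t+\sigma(w))=H(\alpha w,t)$. Pulling back $\la$ by both sides gives
$d\sigma=0$, so $\sigma=\sigma(0)=1$.

Finally, $da+i\la$ has type $(1,0)$ by the definition of $J$, and so does $dw$
because the flow preserves $j$. Hence so does $du=(da+i\la)-2\partial\Phi$.
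\end{proof}

\begin{proof}[Proof of Theorem A]
Write $z=e^{-2\pi\zeta/n}$, where $\zeta=s+it$ and $s$ is large. For $k\in\Z$ the
strip $-k-1<t<-k$ lies over $Q_k$, and on it we set $f(\zeta)=\alpha^{k+1}F_k(z)$.
By the matching condition these pieces join continuously. So $f$ is holomorphic on
a right half-plane by Morera's theorem, and $f(\zeta-in)=\alpha^nf(\zeta)$. Define
\[\Psi(\zeta)=(a,\psi)=\bigl(s+\Phi(f(\zeta)),\ H(f(\zeta),t)\bigr).\]
By Lemma \ref{coord}, $\Psi$ has period $n$ in $t$, so it is a function of $z$. It
is $J$-holomorphic, since in the coordinates $(w,u)$ it reads
$\zeta\mapsto(f(\zeta),\zeta)$. On $Q_k$ we have $\psi=H(F_k,t+k+1)$ with
$0<t+k+1<1$, so its transverse component there is $F_k$.

As $s\to\infty$, the function $f$ tends uniformly to zero, and by Cauchy's
estimates so do its derivatives. Hence $\psi(s,\cdot)$ converges in $C^\infty$ to
$H(0,\cdot)$, which runs $n$ times round $\P$, and the charge is $n$. In particular
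$\la(\psi_t)>0$ for all $s\geq s_0$, if $s_0$ is large. Stokes' theorem now gives
\[\int_{s_0\leq s\leq s_1}\Psi^*d(\chi\la)\leq\int_{s=s_1}\psi^*\la
\longrightarrow n\qquad(s_1\to\infty),\]
so the energy on $\{s\geq s_0\}$ is at most $n$.
\end{proof}

\begin{remark}{\rm
The exact term which \cite{HP} removes from $\la$ is absorbed here by sliding the
disc along the flow. The Cauchy-Riemann equations of \cite{HP} agree with ours
after replacing $a$ by $-a$. The opposite matching rule $F_{k+1}=\alpha F_k$ also
occurs there. For it, take $z=e^{2\pi\zeta/n}$ and $f=\alpha^{-k}F_k$ on $k<t<k+1$.
The same formula then gives a finite-energy end with $s\to-\infty$.}
\end{remark}

\section{Lifting closed curves to $\C^2$}

Identify $\Sp^2$ with $\C P^1$, and write $[q]$ for the line through
$q=(q_1,q_2)\neq0$. For a curve $q(t)$, the velocity of $[q(t)]$ in the affine
coordinate $q_2/q_1$ is $\det(q,\dot q)/q_1^2$. So there is a well defined map
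\begin{equation}\label{cover}
\C^2\setminus\{0\}\longrightarrow T\Sp^2\setminus\{0\}
\end{equation}
sending $q$ to the velocity at $[q]$ which corresponds to $\det(q,\dot q)=1$. In
the two affine charts it is $(q_2/q_1,\,q_1^{-2})$ and $(q_1/q_2,\,-q_2^{-2})$, so
it is a double covering. It is a form of the familiar covering $\Sp^3\to SO(3)$.

\begin{lemma}\label{loop}
Let $\gamma:\R/T\Z\to\Sp^2$ be a smooth immersion whose velocity curve
$(\gamma,\dot\gamma)$ is contractible in $T\Sp^2\setminus\{0\}$. Then
$\gamma(t+h)=\gamma(t)$ for some $t$ and some $h$ with $0<h\leq T/2$.
\end{lemma}

\begin{proof}
Being contractible, the velocity curve lifts under (\ref{cover}) to a $T$-periodic
curve $q$, with $[q]=\gamma$ and $\det(q,\dot q)=1$. The loops
\[W_h(t)=\frac{\det(q(t),q(t+h))}{h}=\det\Bigl(q(t),\frac{q(t+h)-q(t)}{h}\Bigr),
\qquad 0<h\leq T/2,\]
together with $W_0\equiv1$, form a homotopy in $\C$. By antisymmetry of the
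determinant,
\[W_{T/2}(t+T/2)=-W_{T/2}(t).\]
Suppose the homotopy avoided zero. Then the argument of $W_{T/2}$ would change by
the same odd multiple of $\pi$ over each half of the period, so $W_{T/2}$ would have
odd winding number. But $W_0$ has winding number zero. Hence $W_h(t)=0$ for some
$t$ and some $h>0$, which says that $[q(t)]=[q(t+h)]$.
\end{proof}

\begin{remark}{\rm
In an affine chart containing $\gamma$ we have $q=(1,\gamma)/\sqrt{\dot\gamma}$, and
$W_h(t)$ is the secant $(\gamma(t+h)-\gamma(t))/h$ divided by
$\sqrt{\dot\gamma(t)}\sqrt{\dot\gamma(t+h)}$. This is the link with \cite{Ho}. The
statement of the lemma is equivalent to the classical fact about simple curves
recalled in the introduction, and we claim only the shorter route to it.}
\end{remark}

\section{Dynamical convexity}

Let $M\subset T\Sp^2\setminus\{0\}$ be the unit tangent bundle of a Finsler metric,
with its contact form $\la$ and geodesic flow $\phi_t$. The canonical frame
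$(X_1,X_2,X_3)$ of $M$ (see \cite[Chapter 4]{BCS}) consists of the Reeb field $X_1$
and a basis of $\ker\la$, and satisfies
\[d\la(X_3,X_2)=1,\qquad [X_3,X_1]=X_2,\qquad [X_1,X_2]=KX_3.\]
A field $yX_3+xX_2$ along an orbit is carried by $d\phi_t$ when its bracket with
$X_1$ vanishes, that is, when it satisfies the Jacobi equation
\begin{equation}\label{jacobi}
\dot x=y,\qquad \dot y=-Kx.
\end{equation}

The symplectic frame $(X_3,X_2)$ is defined on all of $M$, and therefore over any
disc spanning a contractible orbit. So it may be used to compute the Conley-Zehnder
index $\mu$ of such an orbit, with any period $T$, minimal or not. We use the
description of $\mu$ by rotation of vectors \cite[Section 2.1]{HS}, which includes
degenerate orbits. In it, $\mu\geq3$ means precisely that the argument of $y+ix$
increases by more than $2\pi$ over $[0,T]$ for every non-zero solution of
(\ref{jacobi}).

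\medskip

\noindent{\bf Theorem B.} {\em A Finsler metric on $\Sp^2$ with $K\geq\delta>0$
and $\ell>\pi/\sqrt\delta$ is dynamically convex.}

\begin{proof}
Multiplying the metric by $\sqrt\delta$ changes no index, so we take $\delta=1$. Let
$(\gamma,\dot\gamma)$ be a contractible orbit of period $T$. By Lemma \ref{loop},
$\gamma$ contains a geodesic loop of length at most $T/2$. Hence $T\geq2\ell>2\pi$.
For a non-zero solution $y+ix=re^{i\theta}$ of (\ref{jacobi}),
\[\dot\theta=\frac{y\dot x-x\dot y}{x^2+y^2}=\cos^2\theta+K\sin^2\theta\geq1.\]
So $\theta$ increases by at least $T>2\pi$, and $\mu\geq3$.
\end{proof}

\begin{remark}{\rm
The proof does not depend on the equivalence of the various definitions of $\mu$.
In \cite{HP} one sets $\mu=\max\{k:\nu_k<0\}$. Here the $\nu_k$ are the eigenvalues
of $v\mapsto-i\dot v-(y+iKx)$ on $T$-periodic functions $v=y+ix$, listed in
non-decreasing order so that $\nu_k$ has eigenfunctions of winding number
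$\lfloor k/2\rfloor$. For an eigenfunction of $\nu_3$ the last display becomes
$\dot\theta\geq1+\nu_3$, as in \cite{HP}. Since $\theta$ gains exactly $2\pi$ in time
$T>2\pi$, we get $\nu_3<0$, that is, $\mu\geq3$.}
\end{remark}

We finish with the dynamical consequence. As in \cite{HP}, it uses the theorem of
\cite{HWZ} that a dynamically convex contact form on $\Sp^3$ has two or infinitely
many periodic orbits. To descend from $\Sp^3$ we also use the theorem of Bangert
and Long \cite{BL} that every Finsler two-sphere has at least two prime closed
geodesics.

\begin{corollary}\label{two}
Under the hypotheses of Theorem B, the number of prime closed geodesics is two or
infinite.
\end{corollary}

\begin{proof}
The map (\ref{cover}) is homogeneous of degree $-2$ on each ray. So the preimage of
$M$ meets each ray once, transversally, and is a three-sphere. Its periodic orbits
project to contractible orbits of the same index, so the lifted form is dynamically
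convex and has two or infinitely many periodic orbits. Each closed orbit in $M$ has
one or two of these above it. Thus $M$ carries either infinitely many closed orbits
or at most two, and in the second case exactly two by \cite{BL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} V. Bangert, Y. Long, {\it The existence of two closed geodesics on
every Finsler 2-sphere}, Math. Ann. {\bf 346} (2010), 335--366.

\bibitem{BCS} D. Bao, S.-S. Chern, Z. Shen, {\it An introduction to Riemann-Finsler
geometry}, Graduate Texts in Mathematics {\bf 200}, Springer, 2000.

\bibitem{Bo} K. Borsuk, {\it Drei S\"atze \"uber die $n$-dimensionale euklidische
Sph\"are}, Fund. Math. {\bf 20} (1933), 177--190.

\bibitem{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings, H. Liu,
{\it Proof of Hofer-Wysocki-Zehnder's two or infinity conjecture}, arXiv:2310.07636.

\bibitem{GKN} M. Godli\'nski, W. Kopczy\'nski, P. Nurowski, {\it Locally Sasakian
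manifolds}, arXiv:math/0005074.

\bibitem{HP} A. Harris, G.P. Paternain, {\it Dynamically convex Finsler metrics and
$J$-holomorphic embedding of asymptotic cylinders}, Ann. Global Anal. Geom.
{\bf 34} (2008), 115--134; arXiv:math/0701616.

\bibitem{HW} A. Harris, K. Wysocki, {\it Branch structure of $J$-holomorphic curves
near periodic orbits of a contact manifold}, Trans. Amer. Math. Soc. {\bf 360}
(2008), 2131--2152; arXiv:math/0701496.

\bibitem{HL} W. He, J. Li, {\it Geometrical pluripotential theory on Sasaki
manifolds}, arXiv:1803.00687.

\bibitem{HWZ} H. Hofer, K. Wysocki, E. Zehnder, {\it The dynamics on
three-dimensional strictly convex energy surfaces}, Ann. of Math. (2) {\bf 148}
(1998), 197--289.

\bibitem{Ho} H. Hopf, {\it \"Uber die Drehung der Tangenten und Sehnen ebener
Kurven}, Compositio Math. {\bf 2} (1935), 50--62.

\bibitem{HS} U. Hryniewicz, P.A.S. Salom\~ao, {\it Global properties of tight Reeb
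flows with applications to Finsler geodesic flows on $S^2$}, Math. Proc. Cambridge
Philos. Soc. {\bf 154} (2013), 1--27; arXiv:1102.1474.

\end{thebibliography}

\end{document}
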